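\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newcommand{\osp}{\mathrm{OSp}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\sF}{\mathsf{F}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\spec}{Spec}

\title[Orthosymplectic invariants in odd characteristic]
{Generators and higher cohomology for the invariants of the orthosymplectic
super group in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For $mn\neq0$ and every odd prime $p$, we decide whether the invariant
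multilinear forms of $\osp(m|2n)$ in characteristic $p$ are generated by
finitely many of them. This is so exactly when $p>m+2n$, where the bilinear
form suffices, and when $m=1$ and $p=2n+1$, where one more form, of degree
$2p$, is needed. For $p\geq m+2n$ we also compute the whole cohomology with
coefficients in the functions of any number of even and odd vectors, with or
without a twist by the Berezinian.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Fix an algebraically closed field $k$ of characteristic $p\neq2$. In
inequalities, characteristic zero counts as $p=\infty$. Let $V$ be a super
vector space of dimension $m|2n$ carrying an even non degenerate super
symmetric form $B$, and put $G=\osp(V)$.

We say that a set of $G$-invariant multilinear forms on $V$ \emph{generates} if
every $G$-invariant multilinear form is a linear combination of products of its
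members, taken in disjoint sets of variables. The sign rule is understood, and
no contractions are allowed. Over $\mathbb C$, the first fundamental theorem
(FFT) says that $B$ generates. In other words, the invariants are spanned by
the forms
\begin{equation}\label{brauer}
\prod_{\{i,j\}\in\mathcal P}B(v_i,v_j),
\qquad \mathcal P\text{ a pairing of }\{1,\dots,N\}.
\end{equation}
The statement goes back to Sergeev \cite{S}. Proofs are given by Lehrer and
Zhang \cite{LZ1} and by Deligne, Lehrer and Zhang \cite{DLZ}.

Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO} showed that the analogous
theorem for $\mathrm{GL}(m|n)$, $mn\ne0$, fails when $p\le m+n$, and asked
whether it holds for larger $p$. They also found orthosymplectic
counterexamples \cite[\S3.4]{CEKO}, and raised the problem of correcting the
FFT by adding new invariants. Our first theorem says exactly when finitely many
corrections suffice for $G$.

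\subsection{}
Let $G_0=\mathrm O(V_0)\times\mathrm{Sp}(V_1)$, and write $B=B_0+B_1$ according
to $V=V_0\oplus V_1$. Berezin integration over the purely odd space $G/G_0$
(see \ref{integral}) gives invariant forms of degree $2d$,
\[ \beta_d=\int_{G/G_0}\gamma\,(B_0^{\otimes d})\,d\gamma . \]
When $m=1$ and $p=2n+1$, the sum of all the forms \eqref{brauer} with $N=2p$,
computed over $\mathbb Z$ in a standard basis, is divisible by $p$ (see
\ref{exception}). Let $h$ be the reduction mod $p$ of the quotient.

\begin{thm}\label{A}
Assume $mn\neq0$.
\begin{enumerate}[\rm(i)]
\item If $p>m+2n$, then $B$ generates.
\item If $p=m+2n$, then $B$ and the $\beta_d$ generate.
\item If $m=1$ and $p=2n+1$, then $\{B,h\}$ generates, and $B$ alone does not.
\item If $p\le m+2n$ and $(m,p)\ne(1,2n+1)$, then no finite set generates.
\end{enumerate}
\end{thm}

\subsection{}\label{notation}
Parts (i) and (ii) come from a theorem on all the derived functors $H^i(G,-)$
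of invariants. For a finite dimensional super vector space $U$ with a
homogeneous basis, let $A=\mathrm{Sym}(V\otimes U)$. Identifying $V$ with its
dual, we view $A$ as the algebra of functions of vectors $v_i$ of $V$, each
even or odd. Every $V^{\otimes N}$ is a multihomogeneous component of such an
algebra. Let $\eps:G\to\{\pm1\}$ be the Berezinian.

Put $r=\min(\lfloor m/2\rfloor,n)$. Choose non degenerate subspaces
$0=W_0\subset\dots\subset W_r\subset V$ with $\dim W_a=2a|2a$, and put
\[ V^a=W_a^\perp,\quad G^a=\osp(V^a),\quad A^a=\mathrm{Sym}(V^a\otimes U),
\quad I_a=\ker(A^G\to A^a). \]
We shall see that $R:=H^*(G,k)$ is a polynomial ring $k[c_1,\dots,c_r]$ with
$\deg c_i=4i$. Let $R_a=R/(c_{a+1},\dots,c_r)$.

\begin{thm}\label{B}
Assume $p\ge m+2n$.
\begin{enumerate}[\rm(i)]
\item The cup product induces an isomorphism of algebras
\[ A^G[c_1,\dots,c_r]\big/(c_1I_1+\dots+c_rI_r)\xrightarrow{\ \sim\ }H^*(G,A). \]
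\item With $e_a$ a symbol of degree $2a$, there is an isomorphism of graded
$R$-modules
\[ H^*(G,\eps\otimes A)\simeq
\bigoplus_{a=0}^r e_aR_a\otimes(\eps\otimes A^a)^{G^a}. \]
\item Each element of $A^G$ is the sum of a polynomial in the $B(v_i,v_j)$ and
of the integral of an element of $A^{G_0}$. If $p>m+2n$, it is a polynomial in
the $B(v_i,v_j)$.
\item In each cohomological degree and each multidegree, $H^*(G,A)$ and
$H^*(G,\eps\otimes A)$ have the same dimension as in characteristic zero.
\end{enumerate}
\end{thm}

Together, (i) and (ii) give the cohomology of the special orthosymplectic super
group. The dimensions are explicit, since the complex invariants and
$\eps$-semi-invariants are decomposed in \cite{LZ2}. For instance,
$H^i(G,V^{\otimes2d})=0$ unless $4\mid i$, and
\[ \dim H^{4j}(G,V^{\otimes 2d})=
\sum_{\substack{\nu\vdash j\\ \nu_1\le r}}\
\sum_{\substack{\lambda\vdash d\\ \lambda_{m-2\nu_1+1}\le n-\nu_1}}
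\dim S^{2\lambda}, \]
where $S^{2\lambda}$ is the Specht module of $(2\lambda_1,2\lambda_2,\dots)$.
For $p<m+2n$ we do not compute the cohomology, nor do we exhibit an infinite
generating set.

\subsection{}
The point of Theorem \ref{B} is positive characteristic. Over $\mathbb C$, the
ring $R$ and the complex of \ref{cochains} are familiar \cite{BKN}, and
cohomology is detected on small ``splitting'' subgroups \cite{SS,SV}. That
method depends on the linear reductivity of $G_0$, which we lack.

We instead bound the local cohomology over $R$ (\S3), in analogy with the
regularity theorem for finite groups conjectured by Benson and proved by
Symonds \cite{Sy}. The proof uses Koszul complexes on projective space, in the
manner of the Kempf--Lascoux--Weyman technique \cite{W}, and a truncated form
of the splitting idea. In \S4 we compute the cohomology away from the origin of
$\spec R$. The answer resembles Quillen's stratification \cite{Q}, and the
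bound of \S3 extends it across the origin. In \S5 we prove \ref{A}(iii),(iv),
using the Verlinde category \cite{O}. Part (iv) is a counterpart of Richman's
theorem that the vector invariants of a modular finite group admit no uniform
degree bound \cite{Ri}.

\section{Tools from representation theory}

\subsection{}\label{good}
Modules are rational super modules, and parity shifts are ignored. The letter
$\chi$ stands for one of the characters $1,\eps$. The formalism of induction
\cite[I.4--I.6]{J} carries over to super groups. In particular, if $\mathcal F$
is the homogeneous bundle on $G/H$ with fibre $F$, then
\begin{equation}\label{shapiro}
H^*(G,\RG(G/H,\mathcal F))=H^*(H,F).
\end{equation}
We regard the odd part $\fg_1\simeq V_0\otimes V_1$ of the Lie super algebra as
an ordinary vector space of odd endomorphisms of $V$.

Call a module \emph{good} if, over the identity component of $G_0$, it is a
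union of finite dimensional modules with good filtrations. Good modules have no
higher $G_0$-cohomology, and are stable under tensor products and direct
summands \cite[II.4]{J}. As $p\neq2$, the exterior powers of $V_0$ and $V_1$
are good \cite[4.9]{AJ}. So are all Schur functors of $V_0$ and $V_1$, which
have finite left resolutions by summands of sums of tensor products of exterior
powers. By the Cauchy filtration \cite[2.3]{W}, $k[\fg_1]$ is good.

A \emph{monomial} of degree $\sum l_i$ is a module
$\chi\otimes\bigotimes_iS^{l_i}E_i$, where each $E_i$ is $V$ or its parity
change $\Pi V$. These are the multihomogeneous components of the modules
$\chi\otimes A$. They are good.

\subsection{}\label{cochains}
For a $G$-module $M$, let $C(M)=(k[\fg_1]\otimes M)^{G_0}$ be the space of
equivariant polynomial maps $f:\fg_1\to M$, graded by polynomial degree. Put
$(df)(x)=x\cdot f(x)$. Since $x^2\in\fg_0$ fixes $x$, it kills $f(x)$, and
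$d^2=0$. For a bounded below complex $M$ with injective resolution $I$, let
$\mathbf C(M)$ be the total complex of $C(I)$.

\begin{lemma}
The complex $\mathbf C(M)$ computes $H^*(G,M)$. If $M$ is a good module, so
does $C(M)$.
\end{lemma}
\begin{proof}
For a module $M$ we have $H^0C(M)=M^G$. Filter $\cO(G)$ by the powers of the
ideal generated by the odd functions. The graded complex associated with
$C(\cO(G))$ is then the Koszul complex $k[\fg_1]\otimes\bigwedge\fg_1^*$. Hence
$H^{>0}C$ vanishes on injective modules, and $I^G\to\mathbf C(M)$ is a
quasi-isomorphism. Injective $G$-modules are $G_0$-injective, and
$k[\fg_1]\otimes M$ is $G_0$-acyclic when $M$ is good. In that case
$C(M)\to\mathbf C(M)$ is a quasi-isomorphism too.
\end{proof}

\subsection{}\label{ring}
Thus $R=k[\fg_1]^{G_0}$, and $\mathbf C(M)$ is a differential graded
$R$-module. By naturality in $M$, the action of $R$ on cohomology is the cup
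product. Restriction to a product of orthosymplectic subgroups is given by
restriction of polynomial maps. Define $c_i\in R$ by
\[ \det(1-Tx^2|V_0)=\det(1-Tx^2|V_1)=1+c_1T^2+\dots+c_rT^{2r}. \]
By the classical FFT \cite{DP}, an $\mathrm O(V_0)$-invariant function of $x$
is a polynomial in $x^2|V_1$, which ranges over the elements of
$\mathfrak{sp}(V_1)$ of rank $\le m$. If it is also
$\mathrm{Sp}(V_1)$-invariant, it is determined by its values on the diagonal
elements with entries $\pm t_1,\dots,\pm t_r,0,\dots,0$. There it is symmetric
in the $t_i^2$. Hence $R=k[c_1,\dots,c_r]$, and $H^*(\osp(W_a),k)=R_a$.

For $W_a$, let $e_a$ be the determinant of $x:(W_a)_1\to(W_a)_0$, with $e_0=1$.
A general point of the reduced divisor $e_a=0$ is fixed by a reflection, so
$e_a$ divides every $\eps$-semi-invariant. Hence
$H^*(\osp(W_a),\eps)=e_aR_a$. We write $R_a^\chi=H^*(\osp(W_a),\chi)$.

\subsection{}\label{integral}
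The algebra $\cO(G/G_0)$ is local, with associated graded algebra
$\bigwedge\fg_1^*$. Its dual $\cD=\cD_G$ is therefore a free equivariant module
of rank one over it. The fibre $\bigwedge^{2mn}\fg_1$ is a trivial
$G_0$-module, so $\cD\simeq\cO(G/G_0)$. Under this isomorphism, evaluation at
$1$, written $\pi:\cD\to k$, becomes an invariant linear form $\int$ that is
non zero on the socle of $\cO(G/G_0)$. This is the Berezin integral.

By \eqref{shapiro}, $H^*(G,M\otimes\cD)=H^*(G_0,M)$. The map $\pi$ induces
\[ \tau:M^{G_0}\to M^G,\qquad v\mapsto\textstyle\int\gamma v\,d\gamma, \]
which commutes with multiplication by $G$-invariants. Put $\Omega=\ker\pi$.

\begin{lemma}\label{box}
Let $a,b\ge1$ and $p>a+b$. Let $D$ be a simple $kS_N$-module which contains
neither the trivial representation of $S_{b+1}$ (if $N>b$) nor the sign
representation of $S_{a+1}$ (if $N>a$). Then $D$ is a projective Specht module
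$S^\lambda$, where $\lambda$ has at most $a$ rows and $b$ columns.
\end{lemma}
\begin{proof}
By induction on $N$, the restriction of $D$ to $S_{N-1}$ contains such an
$S^\mu$. So $D$ is a quotient of the module induced from $S^\mu$, which is
filtered by the $S^\lambda$ with $\lambda$ obtained by adding a box to $\mu$.
All hook lengths of these $\lambda$ are at most $a+b<p$. The $S^\lambda$ are
thus simple and projective, and $D$ is one of them. Since $a+1,b+1<p$, the
ordinary branching rule excludes $\lambda_1>b$ and $\lambda'_1>a$.
\end{proof}

For $\lambda\vdash N$ with all hook lengths $<p$, put
$S_\lambda V=\mathrm{Hom}_{S_N}(S^\lambda,V^{\otimes N})$. It is a direct
summand of $V^{\otimes N}$, with the same character as in characteristic zero.
If $\lambda\ne\emptyset$, it is a summand of $S_\mu V\otimes V$, where $\mu$ is
$\lambda$ with a box removed.

\section{A bound on local cohomology}

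\subsection{}
Let $\fm=(c_1,\dots,c_r)$ and
\[ \Phi(M)=\mathbf C(M)\otimes_R\bigotimes_{i=1}^r\bigl(R\to R[c_i^{-1}]\bigr),\]
graded by total degree. The functor $\Phi$ is triangulated, and there is a
spectral sequence
\begin{equation}\label{ss}
H^j_\fm(H^*(G,M))^i\Longrightarrow H^{i+j}\Phi(M).
\end{equation}
Write $\reg M\le d$ if $H^i\Phi(M\otimes\Omega)=0$ for $i>d$. This condition is
stable under extensions and direct summands, and placing a module in
cohomological degree $i$ adds $i$ to the bound. If $M$ is good,
$\Phi(M\otimes\cD)$ is $M^{G_0}$ in degree $0$. In that case $\reg M\le0$ is
equivalent to
\begin{equation}\label{reg}
H^{>0}\Phi(M)=0\quad\text{and}\quad
H^0\Phi(M\otimes\cD)\to H^0\Phi(M)\text{ is onto.}
\end{equation}

The only local cohomology of $R_a^\chi$ is $H^a_\fm$, and its internal degrees
are at most $2a-(4+8+\dots+4a)=-2a^2$. So
\begin{equation}\label{negative}
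H^j_\fm(R_a^\chi)^i=0\quad\text{for }a\ge1,\ i+j\ge0 .
\end{equation}

\begin{thm}\label{regthm}
If $p\ge m+2n$, then $\reg M\le0$ for every monomial $M$.
\end{thm}

If $mn=0$, then $\Omega=0$ and there is nothing to prove. In the rest of this
section we assume $mn\ne0$, $p\geq m+2n$, and that the theorem holds for
smaller $m+2n$.

\subsection{}\label{koszul}
Let $E$ be $V$ or $\Pi V$, of dimension $s|t$. Put $\eta=1$ if $E=V$ and
$\eta=0$ if $E=\Pi V$. View $S(E)\otimes A$ as the functions of the $v_i$ and
of one more vector $z$, which is even if $\eta=1$ and odd if $\eta=0$. Form the
Koszul complex of the equations $B(z,v_i)=0$, together with $B(z,z)=0$ if
$\eta=1$. An even equation contributes an exterior variable, and an odd one a
divided power variable.

Twisting by $\chi$ and fixing a multidegree, we get a bounded complex $K$ with
$K^0=S^lE\otimes M'$. Here $M'$ is any given monomial, say of degree $N-l$. The
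terms of $K$ are sums of modules
\begin{equation}\label{terms}
S^{l-i-2\kappa}E\otimes M''\quad\text{in cohomological degree }-i-\kappa,
\end{equation}
with $i\ge0$, $0\le\kappa\le\eta$, and $M''$ a monomial of degree $N-l-i$.

Let $\mathcal K$ be the corresponding complex on the projective super space
$\mathbb P(E)$, in which $S^bE$ is replaced by $\cO(b)$ for every
$b\in\mathbb Z$. We have a triangle
\[ K'\longrightarrow K\longrightarrow K'':=\RG(\mathbb P(E),\mathcal K), \]
where $K'$ is the local cohomology along $z=0$.

The local cohomology of $S(E)$ at the origin lies in cohomological degree $s$.
It has a basis of Laurent monomials in which all even coordinates have negative
exponent. Its top component has degree $t-s$ in $z$, and is the character
$\eps$. Multiplication identifies the component of degree $t-s-j$ with
$\eps\otimes\Gamma^jE$, where $\Gamma^jE=(S^jE)^*$. Hence $K'$ is an iterated
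extension of modules
\begin{equation}\label{terms2}
\eps\otimes\Gamma^jE\otimes M''\quad\text{in cohomological degree }
s-i-\kappa=t-l-j+\kappa,
\end{equation}
where $j=t-s-l+i+2\kappa\ge0$.

If $E=V$ and $m=1$, the quadric $B(z,z)=0$ is empty and $K''=0$. In the other
cases, choose an isotropic line $\ell\subset V$ of the parity of $z$, and a
cocharacter of $G_0$ acting on $\ell$, $\ell^\perp/\ell$, $V/\ell^\perp$ with
weights $1,0,-1$. ``Weights'' will refer to this cocharacter. The weights of
$\fg_1$ are at most $1$, and $1$ occurs $t$ times. So the weights of $\cD$ and
$\Omega$ are at most $t$.

\begin{lemma}\label{vanish}
\leavevmode
\begin{enumerate}[\rm(a)]
\item If the weights of a $G$-module $X$ are $<l$, then
$H^*(G,X\otimes K'')=0$.
\item If $l\ge t+\eta$, then $\reg K''\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The isotropic lines of the parity of $\ell$ form the homogeneous space $G/P$,
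with $P$ the stabilizer of $\ell$. Away from $z=0$ our equations form a regular
sequence. So $\mathcal K$ resolves the homogeneous bundle $\mathcal F$ on $G/P$
with fibre $F=\ell^{\otimes-l}\otimes M'(V/\ell)$, where $M'(V/\ell)$ is $M'$
with $V$ replaced by $V/\ell$. The weights of $F$ are $\le-l$.

Write $P=Z\ltimes P^+$, with $Z$ the centralizer of the cocharacter. The
augmentation ideal of $\cO(P^+)$ has negative weights. Let $Y$ be a $P$-module
with weights $\le0$ and with weight zero part $Y^{(0)}$. The normalized cochain
complex of $P^+$ and the Hochschild--Serre spectral sequence give
$H^*(P,Y)=H^*(Z,Y^{(0)})$. The same holds for the underlying even groups $P_0$
and $Z_0$. With \eqref{shapiro}, this proves (a). It also proves (b), except
when $E=\Pi V$ and $l=t=m$.

In that case $H^*(G,K'')=0$ by (a), so
$H^*(G,\Omega\otimes K'')=H^*(G_0,K'')$. Filter $\mathcal F$ by the powers of
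the ideal of odd functions. The quotients are the homogeneous bundles on
$G_0/P_0$ with fibres $F\otimes\bigwedge^i(\fg_1/\mathfrak p_1)^*$, for
$0\le i\le m$. Their weights are $\le i-m$. Weight zero occurs only for $i=m$,
where it gives $\eps\otimes M'(\ell^\perp/\ell)$, a good $Z_0$-module. Hence
$H^*(G,\Omega\otimes K'')$ is concentrated in degree $0$. It is then killed by
$\fm$, and (b) follows from \eqref{ss}.
\end{proof}

\begin{lemma}\label{sub}
Let $H\subset G$ be the stabilizer $\osp(m-1|2n)$ of an even vector with
$B(z,z)=1$, or the stabilizer $\osp(m|2n-2)$ of two odd vectors with
$B(z,z')=1$. If $M$ is a summand of a monomial, then
$\reg(M\otimes\cO(G/H))\le0$.
\end{lemma}
\begin{proof}
The space $G/H$ is the affine hypersurface given by the stated equation. So
$\cO(G/H)$ is a sum of increasing unions of monomials, and is good. Restriction
to $H$ sends each $c_i$ to the class of the same name or to $0$. By
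\eqref{shapiro}, $\Phi_G(X\otimes\cO(G/H))\simeq\Phi_H(X)$, naturally in $X$.

Over $H$, the module $M$ is a summand of a sum of monomials, so it satisfies
\eqref{reg} by induction. The map $\cD_H\to k$ factors through $\cD_G\to k$,
because $H/H_0\subset G/G_0$. Hence
$H^0\Phi_H(M\otimes\cD_G)\to H^0\Phi_H(M)$ is onto, and \eqref{reg} holds for
$M\otimes\cO(G/H)$.
\end{proof}

\begin{lemma}\label{small}
If $\lambda$ has at most $m-1$ rows and $2n$ columns, then
$M=\chi\otimes S_\lambda V$ satisfies $\reg M\le0$.
\end{lemma}
\begin{proof}
The weights of $M$ are at most $\lambda_1$ if $\ell$ is even, and at most
$\lambda_1'$ if $\ell$ is odd. In both cases they are at most $t$. Put
$\delta=m-2n$.

Suppose $\delta<0$. Take $E=\Pi V$, $T_l=S^lE\otimes S^lE$ and $q=B(z,z')$. The
complex $q:T_{l-1}\to T_l$ is one of the complexes $K$. It has $K'=0$, since
$l-1\ge0>t-s$. By \ref{vanish}(a), it becomes acyclic for $G$ after tensoring
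with $M\otimes\Omega$, as soon as $l>2m$. Hence
\[ H^*\Phi(M\otimes\Omega\otimes T_{2m})
=H^*\Phi(M\otimes\Omega\otimes\varinjlim T_l). \]
The limit is a summand of $(S(E)\otimes S(E))/(q-1)$, so \ref{sub} gives
$\reg(M\otimes T_{2m})\le0$.

Since $2m<p$, the invariant $q^{2m}\in T_{2m}$ is a self-duality of $S^{2m}E$.
Its contraction with the inverse duality is, up to sign, the super dimension
$\binom{-\delta+2m-1}{2m}$. This is non zero in $k$, because
$1\le-\delta$ and $-\delta+2m-1=m+2n-1<p$. So $k$ is a summand of $T_{2m}$, and
$\reg M\le0$.

Suppose $\delta\ge0$, and take $E=V$ and $q=B(z,z)$. Let $X$ be a summand of a
monomial, with weights $\le2n$. For odd $l>4n$, the complex
$q:S^{l-2}V\to S^lV$ has $K'=0$, and \ref{vanish}(a) applies to
$X\otimes\Omega$. The limit of the $S^lV$ with $l$ odd is a summand of
$S(V)/(q-1)$. As before, we get $\reg(X\otimes S^{4n-1}V)\le0$.

The invariant Laplacian satisfies
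\[ \Delta(q^jv)=2j(\delta+2j)\,q^{j-1}v\qquad(v\in V). \]
For $1\le j\le2n-1$, both $j$ and $\delta+2j$ lie strictly between $0$ and $p$.
So $V$ is a summand of $S^{4n-1}V$, and $\reg(X\otimes V)\le0$.

If $\lambda\neq\emptyset$, take $X=\chi\otimes S_\mu V$, with $\mu$ obtained by
removing a box. If $\lambda=\emptyset$ and $\delta>0$, take $X=\chi\otimes V$;
here $k$ is a summand of $V\otimes V$ because $0<\delta<p$. In both cases $M$
is a summand of $X\otimes V$. Finally, if $\lambda=\emptyset$ and $\delta=0$,
then $H^*(G,M)=R_r^\chi$ with $r\ge1$, and \eqref{reg} follows from \eqref{ss}
and \eqref{negative}.
\end{proof}

\subsection{Proof of \ref{regthm}}
We use induction on the degree $N$ of $M$.

First suppose $M=S^lE\otimes M'$ with $l\ge t+\eta$, and consider the complex
$K$ with $K^0=M$. In \eqref{terms2} we have
\[ j+\deg M''=N+t-s-2l+2\kappa\le N-s-t<N. \]
Whenever $j+\deg M''<N$, we claim that
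$\reg(\eps\otimes\Gamma^jE\otimes M'')\le j$. For $j=0$ this is the induction
hypothesis. For $j\ge1$ it follows, by induction on $j$, from the exact Koszul
sequence
\[ 0\to\Gamma^jE\to\Gamma^{j-1}E\otimes S^1(\Pi E)\to\dots\to S^j(\Pi E)\to0 .\]
Therefore $\reg K'\le t-l+\eta\le0$. With \ref{vanish}(b) we get $\reg K\le0$.
By \eqref{terms} and induction, $\reg(K/K^0)\le-1$. The triangle
$M\to K\to K/K^0$ now gives $\reg M\le0$.

Otherwise, every factor of $M$ is $S^lV$ with $l\le2n$, or $S^l(\Pi V)$ with
$l\le m-1$. These exponents are $<p$, so $M$ is a summand of
$\chi\otimes V^{\otimes N}$, and it is enough to treat that module. If $N=0$,
use \ref{small}. If $N\geq 1$ and $m=1$, use the first case with $E=\Pi V$ and
$l=1$.

If $m\ge2$, apply \ref{box} with $a=m-1$ and $b=2n$. It shows that each
indecomposable projective $kS_N$-module is a summand of the module induced from
the trivial representation of $S_{2n+1}$, or of the module induced from the
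sign of $S_m$, or else is $S^\lambda$ with $\lambda$ as in \ref{small}. Hence
$V^{\otimes N}$ is a summand of a sum of modules
\[ S^{2n+1}V\otimes V^{\otimes(N-2n-1)},\qquad
S^m(\Pi V)\otimes V^{\otimes(N-m)},\qquad S_\lambda V . \]
Their twists by $\chi$ are covered by the first case and by \ref{small}. \qed

\section{The fundamental theorem in all cohomological degrees}

We prove Theorem \ref{B} by induction on $m+2n$. Throughout this section,
$p\ge m+2n$. For $a\ge1$, the total dimension of $V^a$ is then strictly less
than $p$.

\subsection{}
Put $J_a=(\chi\otimes A^a)^{G^a}$. Restrict cohomology classes to
$\osp(W_a)\times G^a$, project $A$ onto $A^a$, and take the K\"unneth component
of degree $0$ for $G^a$. This gives $R$-linear maps
\[ \rho_a:H^*(G,\chi\otimes A)\to R_a^\chi\otimes J_a . \]
For $\chi=\eps$, let $\cM=\cM(V)$ be $\bigoplus_aR_a^\chi\otimes J_a$. For
$\chi=1$, let $\cM$ be the submodule of this sum formed by the tuples $(f_a)$
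such that $f_{a-1}$ and $f_a$ have the same image in $R_{a-1}\otimes J_a$ for
all $a\geq1$. In both cases $\rho=(\rho_a)$ takes values in $\cM$. It is
bijective in degree $0$, where both sides are $J_0$.

If $\chi=1$, the maps $J_0\to J_a$ are onto, by \ref{B}(iii) for $V^a$. Choose
a decomposition $J_0=Q_0\oplus\dots\oplus Q_r$ with
$I_a=Q_0\oplus\dots\oplus Q_{a-1}$. If $\chi=\eps$, put $Q_a=J_a$. In both
cases
\begin{equation}\label{model}
\cM=\bigoplus_{a=0}^rR_a^\chi\otimes Q_a .
\end{equation}
For $\chi=1$ this is $(R\otimes A^G)/\sum_a c_aR\otimes I_a$. So
\ref{B}(i),(ii) amount to the bijectivity of $\rho$.

\begin{lemma}\label{local}
The map $\rho$ is an isomorphism over $\spec R\smallsetminus\{\fm\}$.
\end{lemma}
\begin{proof}
Fix $a\ge1$. Let $H=\osp(W_a)\times G^a$ and $R'=H^*(G^a,k)$. View a point of
$\spec R$ as the even monic polynomial $T^{2r}+c_1T^{2r-2}+\dots+c_r$. A point
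of $\spec(R_a\otimes R')$ is then a pair $(\phi,\psi)$ of even monic
polynomials, of degrees $2a$ and $2r-2a$, and restriction from $G$ to $H$
corresponds to $(\phi,\psi)\mapsto\phi\psi$.

Let $Y$ be the affine open set where $\phi$ is prime to $T\psi$. It is etale
over $\spec R$, and its image contains all points with
$c_a\ne0=c_{a+1}=\dots=c_r$. As $a$ varies, these images cover the complement
of $\fm$. It thus suffices to work after base change to $Y$, which we denote by
a subscript.

Over $(\fg_1)_Y$, the characteristic polynomial of $x^2$ on $V_0$ or $V_1$ is
$\phi\psi$ times a power of $T$. The operator $\phi(x^2)$ is self-adjoint and
commutes with $x$. Its kernel is a subbundle of rank $2a|2a$, and its image is
an orthogonal complement. The kernel defines a $G_0$-equivariant morphism
$(\fg_1)_Y\to G_0/H_0$, whose fibre over $W_a$ is $(\mathfrak h_1)_Y$.
Invariants commute with flat base change, so restriction is an isomorphism
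\begin{equation}\label{slice}
C_G(\chi\otimes A)_Y\xrightarrow{\ \sim\ }C_H(\chi\otimes A)_Y .
\end{equation}

We claim that $C(M)[c_a^{-1}]$ is acyclic for each monomial $M$ of positive
degree for $\osp(W_a)$. Write $x=x'+x''$, where $x'$ maps the odd part of $W_a$
to the even part and $x''$ does the reverse. Both act on $M$, and they make
$C(M)[c_a^{-1}]$ a double complex with finitely many terms in each total
degree. Where $c_a\ne0$, both are isomorphisms between the two parts of $W_a$.
For $l>0$, the complexes $(S^lW_a,x')$ and $(S^l(\Pi W_a),x'')$ are then exact
Koszul complexes. So one of $x',x''$ makes $M$ an exact complex of vector
bundles on the locus $c_a\neq0$. Its sections form a bounded exact complex of
good modules, which stays exact on taking invariants. The claim follows.

By \eqref{slice}, the K\"unneth formula, the claim and induction,
\begin{equation}\label{compare}
H^*(G,\chi\otimes A)_Y\simeq
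\bigl(R_a^\chi\otimes H^*(G^a,\chi\otimes A^a)\bigr)_Y\simeq
\bigl(R_a^\chi\otimes\cM(V^a)\bigr)_Y .
\end{equation}

It remains to compute $\cM_Y$. The subscheme $\spec R_b$ is defined by the
condition that $T^{2r-2b}$ divides the polynomial. On $Y$, the value $\phi(0)$
is invertible, so this means that $T^{2r-2b}$ divides $\psi$. Hence
$(R_b)_Y=0$ for $b<a$, and $(R_b)_Y=(R_a\otimes R'_{b-a})_Y$ for $b\ge a$.
Moreover $e_b$ restricts to $e_ae'_{b-a}$, up to a non zero scalar. So
restriction identifies $\cM_Y$ with the last term of \eqref{compare}. By
transitivity of restriction, the isomorphism \eqref{compare} is $\rho_Y$.
\end{proof}

\subsection{Proof of \ref{B}(i),(ii)}\label{proofB}
Write \eqref{model} as $\cM=Q_0\oplus\cM'$, and let $M=\chi\otimes A$. We have
a triangle
\[ \Phi(M)\to\mathbf C(M)\to\check{\mathbf C}, \]
where $\check{\mathbf C}$ is the \v Cech complex of $\mathbf C(M)$ for the
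cover of $\spec R\smallsetminus\{\fm\}$ by the sets $c_i\neq0$. By \ref{local},
there is a spectral sequence
$\check H^j(\cM')^i\Rightarrow H^{i+j}\check{\mathbf C}$.

For $j\ge1$, the group $\check H^j(\cM')=H^{j+1}_\fm(\cM')$ contributes only in
total degrees $\le-2$, by \eqref{negative}. For the same reason,
$\check H^0(\cM')$ agrees with $\cM'$ in degrees $\ge-1$. So
$H^i\check{\mathbf C}=\cM'^{\,i}$ for $i\ge-1$, and the map
$H^i(G,M)\to H^i\check{\mathbf C}$ is $\rho$ followed by the projection to
$\cM'$.

By \ref{regthm} and \eqref{reg}, $H^{>0}\Phi(M)=0$. Hence $\rho$ is bijective
in positive degrees, which proves (i) and (ii). The triangle also gives
$H^0\Phi(M)=Q_0$, so that \eqref{reg} yields
\begin{equation}\label{transfer}
Q_0=\tau(M^{G_0}).
\end{equation}

\subsection{Proof of \ref{B}(iii) and of \ref{A}(i),(ii)}
Take $\chi=1$, and let $\mathcal B\subset A^G$ be the subalgebra generated by
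the $B(v_i,v_j)$. If $r=0$, then $A^G=Q_0$. If $r\ge1$, then $\mathcal B$ maps
onto $J_1=A^G/Q_0$, by induction. With \eqref{transfer}, this gives
$A^G=\mathcal B+\tau(A^{G_0})$, the first assertion of \ref{B}(iii). The
multilinear $G_0$-invariants are generated by $B_0$ and $B_1$ \cite{DP}, hence
by $B$ and $B_0$. Applying $\tau$ gives \ref{A}(ii).

Now let $p>m+2n$. The algebra $A^{G_0}$ is generated by the $B_0(v_i,v_j)$ and
$B_1(v_i,v_j)$. This follows from \cite{DP}, because the non zero exterior
powers of $V_0$ and $V_1$ have degree $<p$ and so split off from tensor powers.
In particular we may assume $mn\ne0$. Suppose that $A^G/\mathcal B$ is non zero
in degree $N$, with $N$ minimal among all choices of $U$.

A polynomial in the $B_1(v_i,v_j)$ has degree at most $2n$ in each even vector.
Therefore a multihomogeneous $g\in A^{G_0}$ of degree $>2n$ in some even vector
has the form $\sum B(v_i,v_j)g_{ij}$ with $g_{ij}\in A^{G_0}$. If $g$ has total
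degree $N$, then $\tau(g)=\sum B(v_i,v_j)\tau(g_{ij})$ lies in $\mathcal B$, by
minimality. Exchanging $B_0$ and $B_1$, we get the same conclusion when $g$ has
degree $>m$ in some odd vector. So $A^G/\mathcal B$ vanishes in all such
multidegrees of total degree $N$.

Let $D$ be the $kS_N$-module $(V^{\otimes N})^G$ modulo the forms
\eqref{brauer}. In a multidegree of total degree $N$ whose entries are all
$<p$, the component of $A^G/\mathcal B$ is the image of $D$ under the
corresponding product of symmetrizers and antisymmetrizers. Thus $D\neq0$, and
$D$ contains neither the trivial representation of $S_{2n+1}$ nor the sign of
$S_{m+1}$. By \ref{box}, $D$ contains an $S^\lambda$ with at most $m$ rows and
$2n$ columns. The row symmetrizer of $\lambda$ is non zero on it. Hence
$A^G\neq\mathcal B$ already for $m$ even vectors.

But the action map $G\times V_0^{\oplus m}\to V^{\oplus m}$ is smooth at
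$(1,\text{a basis of }V_0)$, and a non empty open subset of $V^{\oplus m}$ is
schematically dense. So an invariant of $m$ even vectors is determined by its
restriction to $V_0^{\oplus m}$, which is a polynomial in the inner products
\cite{DP}. This contradiction proves \ref{B}(iii), and with it \ref{A}(i).
\qed

\subsection{Proof of \ref{B}(iv)}
Choose split forms over $\mathbb Z_{(p)}$. For a monomial $M$, the complex
$C(M)$ is defined over $\mathbb Z_{(p)}$, with free terms of finite rank. Its
formation commutes with base change to $k$. Indeed, the dimension of the
invariants of a connected reductive group in a module with a good filtration
depends only on the character, and the component group of $G_0$ has order prime
to $p$.

By (i) and (ii), the cohomology over $k$ is concentrated in even degrees.
Torsion in the cohomology over $\mathbb Z_{(p)}$ would contribute to two
consecutive degrees over $k$. So there is none, and the dimensions over $k$ and
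over $\mathbb Q$ agree. \qed

\section{Small characteristic}

\subsection{}
We now assume $mn\neq0$ and $p\le m+2n$. Put $j=\max(1,p-2n)$. Then $j$ is odd,
$j\le m$ and $2\le p-j\le2n$. Choose an orthogonal decomposition
$V=V'\oplus V''$ with $\dim V'=j|p-j$. Let $u\in G_0$ be a unipotent element
which is trivial on $V''$ and has a single Jordan block on each of $V'_0$ and
$V'_1$. It has order $p$. Put $b=2mn$.

\begin{lemma}\label{delta}
There is an even $u$-invariant tensor $w\in V^{\otimes2b}$ such that, for all
$d$,
\[ \beta_{d+b}(v_1,\dots,v_{2d},w)=B_0^{\otimes d}(v_1,\dots,v_{2d}). \]
\end{lemma}
\begin{proof}
For $v\in V_0$ and $v'\in V_1$, the odd function
$\gamma\mapsto(\gamma B_0)(v,v')$ on $G/G_0$ vanishes at the base point. Its
derivative along $x\in\fg_1$ is $\pm B(v,xv')$, which identifies
$V_0\otimes V_1$ with $\fg_1^*$. A product of $b$ such functions lies in the
socle of $\cO(G/G_0)$. So for $w\in(V_0\otimes V_1)^{\otimes b}$ we have
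\[ \beta_{d+b}(-,w)=\omega(w)\,B_0^{\otimes d}, \]
where $\omega$ is the projection to the ordinary exterior power
$\bigwedge^b(V_0\otimes V_1)\simeq k$. We need a $u$-invariant $w$ with
$\omega(w)\ne0$.

This can be checked on each term of a $u$-stable decomposition of
$V_0\otimes V_1$. For a term of dimension $<p$, antisymmetrize a basis. The
only other term is $V_0'\otimes V_1'$. Choose bases $(y_i)$ of $V'_0$ and
$(\xi_l)$ of $V'_1$. Index the tensor factors by the cells of a $j\times(p-j)$
rectangle, and put $y_i\otimes\xi_l$ in the cell $(i,l)$. Antisymmetrize the
$y$'s in each column and the $\xi$'s in each row. The resulting tensor is
$u$-invariant.

Its image in the top exterior power is the standard generator times
$\sum\mathrm{sgn}(\sigma\sigma')$. The sum is over the solutions of
$\theta'\sigma=\sigma'\theta$ in row permutations $\theta,\theta'$ and column
permutations $\sigma,\sigma'$. This is the coefficient of $1$ in the square of
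the Young symmetrizer of the rectangle, that is, the product of the hook
lengths. They are all at most $p-1$, so the product is non zero in $k$.
\end{proof}

\subsection{}
Let $\mathrm{Ver}_p$ be the semisimplification of the category of finite
dimensional representations of $\langle u\rangle$; see \cite{O}. It is a
symmetric fusion category. Its simple objects $L_1,\dots,L_{p-1}$ are the
images of the Jordan blocks of size $<p$. The object $L_{p-1}$ is an odd line,
and $L_{p-j}\otimes L_{p-1}\simeq L_j$. Writing a bar for semisimplification,
we get a linear symmetric monoidal functor on super representations of
$\langle u\rangle$:
\[ \sF(M)=\overline{M_0}\oplus\bigl(\overline{M_1}\otimes L_{p-1}\bigr). \]

Now $\sF(V')$ is the orthogonal sum of two non degenerate copies of $L_j$, one
from $V_0'$ and one from $V_1'$. As $k$ is algebraically closed, it is also the
sum of two isotropic diagonal copies $L$ and $L'$ of $L_j$, in duality with
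each other. The form $\sF(B_0)$ is non degenerate on $L$.

Call an even $u$-invariant form $f:V^{\otimes N}\to k$ \emph{null} if $\sF(f)$
vanishes on $L^{\otimes N}$. Null forms are stable under linear combinations,
under permutations of the variables, and under multiplication by even
$u$-invariant forms. The form $B$ is null, and $B_0^{\otimes d}$ is not. All
$G$-invariant forms are even, since $G_0$ contains the parity automorphism.

\begin{lemma}\label{nogen}
No finite set of null $G$-invariant forms generates.
\end{lemma}
\begin{proof}
Suppose that one does. For large $d$, the form $\beta_{d+b}$ is then a
combination of products with more than $2b$ factors of positive degree. In each
product, some factor involves none of the last $2b$ variables. Substituting $w$
for those variables therefore gives a null form. By \ref{delta} this form is
$B_0^{\otimes d}$, a contradiction.
\end{proof}

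\subsection{Proof of \ref{A}(iv)}
By \ref{nogen}, it suffices to show that every $G$-invariant form $f$ of degree
$N\geq1$ is null. The Lie super algebra of $G$ is spanned by the operators
\[ v\mapsto y\,B(y',v)-(-1)^{|y||y'|}\,y'\,B(y,v)\qquad(y,y'\in V). \]
Letting them act as derivations, we get a morphism
$\alpha_N:V\otimes V\otimes V^{\otimes N}\to V^{\otimes N}$ with
$f\circ\alpha_N=0$. It is built from $B$ and the symmetry, so $\sF(\alpha_N)$
is given by the same formula.

Since $(m,p)\ne(1,2n+1)$, either $V''\ne0$ or $j\ge3$. If $V''\neq0$, put
$X=X'=\sF(V'')$. Otherwise put $X=L$ and $X'=L'$. In both cases
$\sF(\alpha_1)$ vanishes on $L\otimes X\otimes L$, and maps
$L\otimes X\otimes X'$ to $L$.

This last map is non zero. In the first case it is
$\mathrm{id}_L\otimes\sF(B)$. In the second it corresponds by duality to the
identity minus the symmetry of $L\otimes L$, whose trace is $j^2-j\ne0$. As $L$
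is simple, the map is onto. Hence $\sF(\alpha_N)$ maps
$L\otimes X\otimes X'\otimes L^{\otimes(N-1)}$ onto $L^{\otimes N}$, and $f$ is
null. \qed

\subsection{Proof of \ref{A}(iii)}\label{exception}
Let $m=1$ and $p=2n+1$. By \ref{nogen}, $B$ does not generate. Let $y$ be a
unit vector of $V_0$, and $y^*$ the dual coordinate, so that
$B_0=y^*\otimes y^*$. Let $\sigma_d$ be the sum over $\mathbb Z$ of all the
forms \eqref{brauer} in $2d$ variables. Expanding $B=B_0+B_1$ gives
\begin{equation}\label{haf}
\sigma_d=\sum_{i\le\min(n,d)}(2d-2i-1)!!\;\zeta_i .
\end{equation}
Here $\zeta_i$ is the sum, over all choices of $i$ disjoint pairs of variables,
of the product of $B_1$ on these pairs and of $y^*$ on the other variables. On
a fixed set of $2i$ variables the sum over pairings is a Pfaffian. So $\zeta_i$
vanishes for $i>n$, and is non zero mod $p$ for $i\le\min(n,d)$.

If $d<p$, the last coefficient in \eqref{haf} is prime to $p$, and
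$\sigma_d\neq0$ in characteristic $p$. If $d=p$, every coefficient is divisible
by $p$ exactly once. This justifies the definition of $h$ as the reduction of
$\sigma_p/p$.

The symmetric $G$-invariant forms of degree $2d$ span a space of dimension at
most one. To see this, let $(\xi_i,\xi_i')$ be a symplectic basis of $V_1$. By
invariance under the normalizer of the torus, such a form $f$ is determined by
the values $f_i=f(y,\dots,y,\xi_1,\xi'_1,\dots,\xi_i,\xi'_i)$. Invariance under
the element of $\fg_1$ which sends $y$ to $\xi_{i+1}$ gives
$f_i=\pm(2d-2i-1)f_{i+1}$ for $i<\min(n,d)$. So the last value determines the
others. In particular, for $d<p$, the symmetric form
$\beta_d=\tau((y^*)^{\otimes2d})$ is a multiple of $\sigma_d$.

Now substitute $B_1=B-B_0$ in \eqref{haf} for $d=p$. Modulo products of $B$
with $G_0$-invariant forms, we find
\[ h\equiv\frac{(2p-1)!!}{p}\sum_{i=0}^n(-1)^i\binom pi\,(y^*)^{\otimes2p}, \]
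and the coefficient is non zero in $k$. So for $d\ge p$, the form
$(y^*)^{\otimes2d}$ is a combination of products of $B$ or $h$ with
$G_0$-invariant forms. Applying $\tau$, we see that $\beta_d$ is a combination
of products of $B$ or $h$ with $G$-invariant forms of lower degree. By
\ref{A}(ii) and induction on the degree, $\{B,h\}$ generates. \qed

\end{document}
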